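\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathcal Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Tm}{T_{\max}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title[Blow--up with strong and nonlinear damping]{Blow--up for the wave equation with strong and nonlinear damping in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the life--span of solutions of
$$
\begin{cases}
u_{tt}-\Delta u-\beta\Delta_\mu u_t+\alpha|u_t|^{m-2}u_t=|u|^{p-2}u&\text{in $(0,\infty)\times\Omega$,}\\
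u=0&\text{on $(0,\infty)\times\partial\Omega$,}
\end{cases}
$$
where $\Omega$ is any open subset of $\R^N$ and $\Delta_\mu$ is the $\mu$--Laplacian. We prove that no solution with negative energy is global when $p$ exceeds $2$ and the exponents of the damping terms present. This settles, in the optimal range of exponents, the blow--up problem for Kelvin--Voigt damping combined with nonlinear friction. It also removes the restrictions on $m$ and on the support of the data from the known results on the Cauchy problem. We further bound the blow--up rate, and we show that global solutions of the strongly damped problem in a bounded domain are bounded. The proofs rest on a monotonicity formula, which extends Levine's theorem on linear damping to convex dissipation potentials.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The problem and the related literature}
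This paper concerns the competition between a source and two damping terms in the problem
\begin{equation}\label{P}
\begin{cases}
u_{tt}-\Delta u-\beta\Delta_\mu u_t+\alpha|u_t|^{m-2}u_t=|u|^{p-2}u&\text{in $(0,\infty)\times\Omega$,}\\
u=0&\text{on $(0,\infty)\times\partial\Omega$,}\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x)&\text{in $\Omega$.}
\end{cases}
\end{equation}
Here $\Omega$ is a nonempty open subset of $\R^N$, $N\ge1$, possibly the whole space, and $\Delta_\mu v=\operatorname{div}(|\nabla v|^{\mu-2}\nabla v)$. The parameters are real numbers such that
\begin{equation}\label{par}
\alpha,\beta\ge0,\qquad\alpha+\beta>0,\qquad m,\mu>1,\qquad p>2.
\end{equation}
The term $\alpha|u_t|^{m-2}u_t$ models the friction exerted by a surrounding medium. The term $-\beta\Delta_\mu u_t$ models internal viscosity, and for $\mu=2$ it is called strong, or Kelvin--Voigt, damping. We ask whether a solution with negative energy can exist for all positive times.

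When the damping is linear it cannot, by the concavity method of Levine \cite{L1,L2}. His theorem holds in any domain and for any nonnegative symmetric operator acting on $u_t$.

Nonlinear damping was first treated by Georgiev and Todorova \cite{GT}. Their method was put in abstract form by Levine and Serrin \cite{LS}, and extended to positive energies by Vitillaro \cite{V99}. It starts from the estimate
\begin{equation}\label{holder}
\Big|\int_\Omega|u_t|^{m-2}u_t\,u\,dx\Big|\le\|u_t\|_m^{m-1}\|u\|_m\le c\,\|u_t\|_m^{m-1}\|u\|_p,
\end{equation}
so it needs the source to control the norm in which the damping is measured. Fiscella and Vitillaro \cite{FV} and Vitillaro \cite{V21} obtained such a control, through trace and interpolation inequalities, for a boundary damping of exponent below $1+p/2$.

There are two basic situations in which this control is missing. In an unbounded domain $\|u\|_p$ need not dominate $\|u\|_m$. In the presence of viscosity one has to estimate a norm of $\nabla u$, which is not of lower order with respect to the energy. Both situations are the subject of this paper.

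\subsection{Four model classes}
To compare our results with the literature we single out the following cases of \eqref{P}:
\begin{itemize}
\item[A)] \emph{friction in a bounded domain}: $\beta=0$ and $\Omega$ is bounded;
\item[B)] \emph{friction in the whole space}: $\beta=0$ and $\Omega=\R^N$;
\item[C)] \emph{friction and strong damping}: $\alpha,\beta>0$ and $\mu=2$;
\item[D)] \emph{nonlinear viscosity}: $\beta>0$ and $\mu\ne2$.
\end{itemize}
The largest damping exponent present in the equation is
\begin{equation}\label{rho}
\rho=\begin{cases}m&\text{if $\beta=0$,}\\ \mu&\text{if $\alpha=0$,}\\ \max\{m,\mu\}&\text{if $\alpha,\beta>0$.}\end{cases}
\end{equation}
We write $U=(u,u_t)$, $U_0=(u_0,u_1)$, $\HH=H^1_0(\Omega)\times L^2(\Omega)$ and $V=H^1_0(\Omega)\cap L^p(\Omega)$. The damping space $X$ is the closure of $C_c^\infty(\Omega)$ in the norm $\|v\|_2+\alpha\|v\|_m+\beta\|\nabla v\|_\mu$, terms with zero coefficient being omitted. The energy and the dissipation are
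\begin{gather*}
\E(U)=\tfrac12\|u_t\|_2^2+\tfrac12\|\nabla u\|_2^2-\tfrac1p\|u\|_p^p,\\
\D(t)=\int_0^t\big(\alpha\|u_t\|_m^m+\beta\|\nabla u_t\|_\mu^\mu\big)\,ds.
\end{gather*}

Our weak solutions, see Definition~\ref{weak}, need only satisfy the energy inequality, and they make sense for every $p>2$. For their existence we use the usual growth restriction
\begin{equation}\label{sub}
p\le1+r/2,\qquad\text{or}\qquad\beta>0,\quad\mu=2,\quad p\le r,
\end{equation}
where $r=2N/(N-2)$ if $N\ge3$ and $r=\infty$ if $N\le2$. Under \eqref{sub} we have $V=H^1_0(\Omega)$, and each $U_0\in\HH$ gives rise to a weak solution in an interval $[0,\Tm)$ such that
\begin{equation}\label{max}
\begin{gathered}
U\in C([0,\Tm);\HH),\qquad\E(U(t))+\D(t)=\E(U_0),\\
\lim_{t\to\Tm^-}\|U(t)\|_\HH=\infty\quad\text{if $\Tm<\infty$,}
\end{gathered}
\end{equation}
see Theorem~\ref{local}. Any weak solution satisfying \eqref{max} will be called a \emph{maximal energy solution}.

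\subsection{Known results}
Class A) is well understood. Solutions are global when $p\le m$, while negative energy forces blow--up when $p>m$. See \cite{GT,LS}.

Class B) was studied by Levine, Park and Serrin \cite{LPS} and by Todorova \cite{T} for compactly supported data. By the finite speed of propagation \eqref{holder} then holds with a constant which grows in time. This yields blow--up for all such data with negative energy when
\begin{equation}\label{tod}
\frac{p(N+1)}{N+p}<m<p.
\end{equation}
Below this range blow--up is obtained in \cite{T} only for sufficiently negative energy and $\int u_0u_1\ge0$. For the cubic equation in $\R^3$ this concerns, for instance, all $m\in(2,16/7)$. Particular blowing--up solutions with positive energy are constructed in \cite{LT,TV}.

For class C) with $m=2$ we refer to Gazzola and Squassina \cite{GS}. Gerbi and Said--Houari \cite{GSH1} list as unsolved the blow--up of solutions when a strong damping and a nonlinear damping act together. In \cite{GSH1,GSH2}, where the friction acts on the boundary, and in the paper by Chen and Liu \cite{CL}, where it acts in the interior, it is proved that suitable solutions grow at least exponentially as long as they exist. To our knowledge it has remained open whether their life--span is finite.

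In class D) the closest result is the recent one of Liao and Zhang \cite{LZ}. They prove blow--up in the unstable part of the potential well when $\alpha=0$ and $\Omega\subset\R^3$ is bounded, for a range of exponents with $\mu>2$. Their proof uses a shifted displacement as a multiplier, together with a weighted functional involving $\int_0^t\|\nabla u_t\|_\mu\,ds$.

\subsection{Main results}
Our first result covers all four classes. It puts no condition on $\Omega$, no upper bound on $p$, and no condition on the support of the data.

\begin{theorem}[\bf Global nonexistence]\label{T1}
Let \eqref{par} hold and $p>\rho$. If $U_0\in V\times L^2(\Omega)$ and $\E(U_0)<0$, then \eqref{P} has no global weak solution.
\end{theorem}

Together with the local theory it gives the next statement.

\begin{theorem}[\bf The blow--up range]\label{T2}
Let \eqref{par} and \eqref{sub} hold.
\begin{itemize}
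\item[i)] If $p>\rho$, every maximal energy solution with $\E(U_0)<0$ has $\Tm<\infty$, and $\|U(t)\|_\HH\to\infty$ as $t\to\Tm^-$. For each $e\in\R$ the same conclusion holds for some $U_0\in C_c^\infty(\Omega)^2$ with $\E(U_0)=e$.
\item[ii)] If $\alpha>0$ and $p\le m$, every maximal energy solution is global.
\end{itemize}
\end{theorem}

Part ii) is the argument of \cite{GT}. We include it because it shows that, in classes A)--C), blow--up occurs if and only if $p>m$. Hence the lower bound in \eqref{tod} is unnecessary, and Kelvin--Voigt damping of any size leaves the threshold unchanged. Table~1 summarizes the comparison.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
{\sc Table 1: \rm cases in which all negative energy solutions blow up.}\\ \smallskip
\begin{tabular}{|c|c|c|}
\hline
Class&Results quoted above&Theorem~\ref{T2}\\ \hline
A)&$p>m$&$p>m$\\ \hline
B)&$m=2$, or \eqref{tod} and compact support&$p>m$\\ \hline
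C)&$m=2$&$p>m$\\ \hline
D)&$\alpha=0$, $\mu>2$, $\Omega\subset\R^3$ bounded, suitable $p$&$p>\rho$\\ \hline
\end{tabular}
\end{center}
\medskip

For class C) in a bounded domain we can treat all energy levels. Let $B$ be the best constant in the inequality $\|v\|_p\le B\|\nabla v\|_2$ on $H^1_0(\Omega)$, and set
$$a_0=B^{-p/(p-2)},\qquad d_0=\big(\tfrac12-\tfrac1p\big)a_0^2 .$$
The number $d_0$ is the depth of the potential well of Payne and Sattinger \cite{PS}.

\begin{theorem}[\bf Blow--up or boundedness]\label{T3}
Let $\Omega$ be bounded and let \eqref{par} hold with $\alpha,\beta>0$, $\mu=2$ and $m<p\le r$. For a maximal energy solution the following are equivalent:
\begin{itemize}
\item[i)] $\Tm<\infty$;
\item[ii)] $\E(U(t))<0$ for some $t$;
\item[iii)] $\E(U(t))<d_0$ and $\|\nabla u(t)\|_2>a_0$ for some $t$;
\item[iv)] $\|U\|_\HH$ is unbounded in $[0,\Tm)$.
\end{itemize}
\end{theorem}

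In particular this problem has no global solution which grows exponentially, or indeed at any rate.

Our last result concerns the speed of the blow--up. We set
\begin{equation}\label{theta}
\theta=\max\Big\{\frac2{p-2},\ \frac{\rho-1}{p-\rho}\Big\}.
\end{equation}
The second entry is the maximum exactly when $\rho\ge3-2/p$. The two entries are the blow--up exponents of the ordinary differential equations $y''=y^{p-1}$ and $(y')^{\rho-1}=y^{p-1}$.

\begin{theorem}[\bf Blow--up rate]\label{T4}
Let \eqref{par} hold, $p>\rho$, $u_0\in V\cap X$ and $u_1\in L^2(\Omega)$. Let $u$ be a weak solution of \eqref{P} in $[0,T)$, with $T<\infty$. Then there is $c>0$ such that, for $0\le t<T$ and $\tau=T-t$,
\begin{equation}\label{rate}
\D(t)+\frac{\|u(t)\|_2^2}{\tau^2}+\alpha\frac{\|u(t)\|_m^m}{\tau^{m-1}}+\beta\frac{\|\nabla u(t)\|_\mu^\mu}{\tau^{\mu-1}}\le c\,\tau^{-p\theta}.
\end{equation}
Suppose in addition that $\Omega$ is bounded, $\beta>0$, $\mu=\rho\ge3-2/p$, $W^{1,\mu}_0(\Omega)\hookrightarrow L^p(\Omega)$, and $\|U\|_\HH$ is unbounded in $[0,T)$. Then, for some $c>0$ and all $t$ close to $T$,
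\begin{equation}\label{exact}
c^{-1}(T-t)^{-\frac{\mu-1}{p-\mu}}\le\|\nabla u(t)\|_\mu\le c\,(T-t)^{-\frac{\mu-1}{p-\mu}} .
\end{equation}
\end{theorem}

\begin{remark}
In classes A)--C) estimate \eqref{rate} gives
\begin{alignat*}2
\|u(t)\|_2&\le c\,(T-t)^{-2/(p-2)}&\qquad&\text{if $m\le3-2/p$,}\\
\|u(t)\|_m&\le c\,(T-t)^{-(m-1)/(p-m)}&&\text{if $m\ge3-2/p$.}
\end{alignat*}
These are bounds over the whole of $\Omega$. They do not contain the estimates in light cones proved by Merle and Zaag \cite{MZ} without damping, and by Hamza and Zaag \cite{HZ} for lower order perturbations. On the other hand they also hold when the damping dominates the inertia.
\end{remark}

Our proof is related to the one in \cite[Sections 4--5]{V21}, which develops those in \cite{GT,LS}. There one sets $\K=-\E(U)$ and studies the functional $\K^{1-k}+\omega(u_t,u)$. The dissipation $\K'$ pays for the work of the damping against $u$, and the factor $\K^{-k}$ balances the two terms. Our functional has a similar coupling, with two differences.

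First, $\K^{-k}$ is replaced by the distance $S-t$ from a prescribed time $S$. Second, \eqref{holder} is replaced by the monotonicity of the damping, applied to the velocities $u_t$ and $\theta u/(S-t)$. What is left of the work of the damping is then an exact derivative plus a term with the right sign, so the source is no longer needed to control it. The use of a functional centered at a future time, whose sign detects blow--up, is borrowed from Giga and Kohn \cite{GK} and Antonini and Merle \cite{AM}.

We carry this out for an abstract equation, in Theorems~\ref{G1} and \ref{G2}. They do not contain the theorem of \cite{LS}, which also allows nonmonotone and time dependent damping.

\subsection{Plan of the paper}
\begin{itemize}
\item[i)] Section~\ref{S2} writes \eqref{P} as an abstract equation.
\item[ii)] Section~\ref{S3} contains the structural assumptions and the notion of weak solution.
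\item[iii)] Section~\ref{S4} proves the monotonicity formula, and global nonexistence when $u_0\in X$.
\item[iv)] Section~\ref{S5} removes this condition on $u_0$.
\item[v)] Section~\ref{S6} gives the local theory and the proofs of Theorems~\ref{T1}--\ref{T4}.
\end{itemize}

\section{Background}\label{S2}

\subsection{Notation}
All spaces are real, and $\|\cdot\|_s$ is the norm of $L^s(\Omega)$. For a Banach space $Y$ we write $\langle\cdot,\cdot\rangle_Y$ for the duality between $Y'$ and $Y$, and $C_w(I;Y)$ for the weakly continuous functions from an interval $I$ to $Y$. When $Y$ is separable these functions are strongly measurable and locally bounded. The letter $c$ denotes positive constants which do not depend on time and may change from line to line.

\subsection{Functional setting}
Let $H$ be a separable Hilbert space, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $V$ and $X$ be separable Banach spaces continuously embedded in $H$. No inclusion between $V$ and $X$ is assumed. Given $J\in C^1(V)$ and $\Phi\in C^1(X)$ we consider
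\begin{equation}\label{abs}
u''+\Phi'(u')+J'(u)=0,\qquad u(0)=u_0,\quad u'(0)=u_1,
\end{equation}
whose energy is $\E(u,v)=\frac12\|v\|^2+J(u)$.

Problem \eqref{P} is the case in which $H=L^2(\Omega)$, the spaces $V$ and $X$ are those of Section~1, and
\begin{equation}\label{model}
J(u)=\tfrac12\|\nabla u\|_2^2-\tfrac1p\|u\|_p^p,\qquad\Phi(v)=\tfrac\alpha m\|v\|_m^m+\tfrac\beta\mu\|\nabla v\|_\mu^\mu .
\end{equation}
By the usual truncation argument $C_c^\infty(\Omega)$ is dense in $H^1_0(\Omega)\cap L^s(\Omega)$ for $1<s<\infty$. Hence $V\cap X$ is dense in $V$. Moreover $X=L^2(\Omega)\cap L^m(\Omega)$ when $\beta=0$, and $X=H^1_0(\Omega)\cap L^m(\Omega)$ in class C).

\section{Preliminaries}\label{S3}

\subsection{Main assumptions}
Our hypotheses on \eqref{abs} are the following.
\begin{itemize}
\item[(A1)] $J'$ maps bounded subsets of $V$ to bounded subsets of $V'$.
\item[(A2)] $\Phi$ is convex, $\Phi\ge\Phi(0)=0$, and there is $\rho>1$ such that
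$$\langle\Phi'(v),v\rangle_X\le\rho\,\Phi(v)\qquad\text{for all $v\in X$.}$$
\end{itemize}
They hold for \eqref{model}, with $\rho$ given by \eqref{rho}. Note that (A2) is preserved by sums, and that it asks for no coercivity.

\begin{lemma}\label{elem}
Let (A2) hold. Then $\Phi$ is bounded on bounded sets and, for $v\in X$,
\begin{gather}
\Phi(\lambda v)\le\lambda^\rho\Phi(v)\quad\text{for $\lambda\ge1$},\qquad\lim_{\lambda\to0^+}\Phi(\lambda v)/\lambda=0,\label{scale}\\
\|\Phi'(v)\|_{X'}\le c+(\rho-1)\Phi(v).\label{dual}
\end{gather}
\end{lemma}

\begin{proof}
By (A2) the function $\lambda\mapsto\lambda^{-\rho}\Phi(\lambda v)$ has nonpositive derivative in $(0,\infty)$. Also $\Phi'(0)=0$, since $0$ is a minimum point. This proves \eqref{scale}. As $\Phi$ is bounded near $0$, it is then bounded on every ball. By convexity and (A2),
$$\langle\Phi'(v),\phi\rangle_X\le\Phi(\phi)-\Phi(v)+\langle\Phi'(v),v\rangle_X\le\Phi(\phi)+(\rho-1)\Phi(v).$$
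Taking the supremum over $\|\phi\|_X\le1$ we get \eqref{dual}.
\end{proof}

\subsection{Weak solutions}

\begin{definition}\label{weak}
Let (A1--2) hold, $U_0=(u_0,u_1)\in V\times H$ and $0<T\le\infty$. A \emph{weak solution} of \eqref{abs} in $[0,T)$ is a function $u\in C_w([0,T);V)\cap W^{1,\infty}_\loc([0,T);H)$ with the following properties, where $U=(u,u')$.
\begin{itemize}
\item[i)] $u'\in C_w([0,T);H)\cap L^1_\loc([0,T);X)$, $\Phi(u')\in L^1_\loc([0,T))$ and $U(0)=U_0$.
\item[ii)] For all $\phi\in V\cap X$ and $t\in[0,T)$,
\begin{equation}\label{dist}
(u'(t),\phi)-(u_1,\phi)+\int_0^t\big[\langle J'(u),\phi\rangle_V+\langle\Phi'(u'),\phi\rangle_X\big]\,ds=0 .
\end{equation}
\item[iii)] For a.a. $t\in(0,T)$,
\begin{equation}\label{energy}
\E(U(t))+\D(t)\le\E(U_0),\qquad\text{where}\quad\D(t)=\int_0^t\langle\Phi'(u'),u'\rangle_X\,ds .
\end{equation}
\end{itemize}
The solution is \emph{global} if $T=\infty$. Weak solutions of \eqref{P} are those of \eqref{abs} in the case \eqref{model}.
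\end{definition}

By (A1) and \eqref{dual},
\begin{equation}\label{integr}
J'(u)\in L^\infty_\loc([0,T);V'),\qquad\Phi'(u')\in L^1_\loc([0,T);X'),
\end{equation}
so \eqref{dist} makes sense. The integrand in $\D$ lies between $0$ and $\rho\,\Phi(u')$, so $\D$ is nondecreasing and locally absolutely continuous.

When $u_0\notin X$ the solution itself is not an admissible multiplier. As in \cite{LZ}, we therefore shift it.

\begin{lemma}\label{virial}
Let (A1--2) hold, let $u$ be a weak solution in $[0,T)$ and let $\varphi\in V\cap X$. Then $w=u-u_0+\varphi$ belongs to $W^{1,1}_\loc([0,T);X)\cap L^\infty_\loc([0,T);V)$. Moreover $(u',w)$ is locally absolutely continuous in $[0,T)$ and
\begin{equation}\label{vir}
\frac d{dt}(u',w)=\|u'\|^2-\langle J'(u),w\rangle_V-\langle\Phi'(u'),w\rangle_X\qquad\text{a.e. in $(0,T)$.}
\end{equation}
\end{lemma}

\begin{proof}
Since $w(t)=\varphi+\int_0^tu'\,ds$, the first assertion holds and $w(t)\in V\cap X$ for every $t$. The function $\psi=(u',w)$ is continuous, because $u'$ is weakly continuous and $w$ is strongly continuous in $H$.

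For $\delta>0$ put $M_\delta g(t)=\delta^{-1}\int_t^{t+\delta}g\,ds$. Using \eqref{dist} at the times $t$ and $t+\delta$, with $\phi=w(t)$, we obtain
\begin{multline*}
\frac{\psi(t+\delta)-\psi(t)}\delta=\big(u'(t+\delta),M_\delta u'(t)\big)\\
-\langle M_\delta[J'(u)](t),w(t)\rangle_V-\langle M_\delta[\Phi'(u')](t),w(t)\rangle_X .
\end{multline*}
Let $\delta\to0$. Both $u'(\cdot+\delta)$ and $M_\delta u'$ tend to $u'$ in $L^2_\loc([0,T);H)$. By \eqref{integr} the other two averages converge in $L^1_\loc([0,T);V')$ and $L^1_\loc([0,T);X')$, while $w$ is locally bounded in $V$ and in $X$. Hence the difference quotients of $\psi$ converge in $L^1_\loc([0,T))$ to the right--hand side of \eqref{vir}, which proves the lemma.
\end{proof}

\section{Global nonexistence for data in the damping space}\label{S4}

Let $u$, $\varphi$ and $w$ be as in Lemma~\ref{virial}. We fix $d\in\R$ and $q>\max\{2,\rho\}$, and we set
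\begin{equation}\label{thetaq}
\theta_q=\max\Big\{\frac2{q-2},\ \frac{\rho-1}{q-\rho}\Big\},\qquad\text{so that}\quad q\theta_q>\max\{2,\rho-1\}.
\end{equation}
For $t\in[0,T)$ and $\lambda>0$ we define
\begin{align}
\K(t)&=d-\E(U_0)+\D(t),\label{K}\\
\G(t)&=q\,[J(u(t))-d]-\langle J'(u(t)),w(t)\rangle_V,\label{G}\\
\LL(t,\lambda)&=\K(t)+\lambda(u'(t),w(t))-\Big(1+\frac1{2\theta_q}\Big)\lambda^2\|w(t)\|^2-\frac{\Phi(\lambda w(t))}\lambda .\label{L}
\end{align}
For $S\in(0,T)$, the Lyapunov functional centered at $S$ is
\begin{equation}\label{Z}
\Z_S(t)=(S-t)^{q\theta_q}\,\LL\Big(t,\frac{\theta_q}{S-t}\Big),\qquad0\le t<S .
\end{equation}

\begin{lemma}[\bf Monotonicity formula]\label{mono}
Let (A1--2) hold and suppose that $\G\ge0$ a.e. in $(0,T)$. Then for every $S\in(0,T)$
\begin{gather}
\Z_S(0)\le\Z_S(t)\le0\qquad\text{for $0\le t<S$,}\label{trap}\\
\frac1q\essinf_{(0,S)}\G\le-\LL(0,\theta_q/S).\label{avg}
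\end{gather}
Moreover, if $T=\infty$ then $\E(U_0)\ge d$.
\end{lemma}

\begin{proof}
We abbreviate
$$b=\frac1{\theta_q},\qquad\lambda=\lambda(t)=\frac{\theta_q}{S-t},\qquad y=\lambda w .$$
Then $y\in W^{1,1}_\loc([0,S);X)$ and
\begin{equation}\label{der}
\lambda'=b\lambda^2,\qquad y'=\lambda(u'+by),\qquad\frac d{dt}(S-t)^{q\theta_q}=-q\lambda\,(S-t)^{q\theta_q}.
\end{equation}
By \eqref{thetaq} we have
\begin{equation}\label{b}
1+b\le q/2,\qquad b(\rho-1)\le q-\rho .
\end{equation}
With this notation $\Z_S=(S-t)^{q\theta_q}\ell$, where
$$\ell=\K+(u',y)-\Big(1+\frac b2\Big)\|y\|^2-\frac{\Phi(y)}\lambda .$$
By Lemma~\ref{elem}, $\Phi$ is Lipschitz continuous on bounded sets. Using also Lemma~\ref{virial}, each term of $\ell$ is therefore locally absolutely continuous in $[0,S)$. We now differentiate these terms almost everywhere.

By \eqref{K} we have $\K'=\langle\Phi'(u'),u'\rangle_X$. By \eqref{energy} and \eqref{K} we have $d-J(u)\ge\K+\frac12\|u'\|^2$, so \eqref{G} gives
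$$-\langle J'(u),w\rangle_V\ge\G+q\K+\tfrac q2\|u'\|^2 .$$
Inserting this in \eqref{vir} and using \eqref{der},
$$\frac d{dt}(u',y)\ge b\lambda(u',y)+\lambda\Big[\Big(1+\frac q2\Big)\|u'\|^2+q\K+\G\Big]-\langle\Phi'(u'),y\rangle_X .$$
Again by \eqref{der},
\begin{gather*}
\frac d{dt}\|y\|^2=2\lambda\big[(u',y)+b\|y\|^2\big],\\
\frac d{dt}\frac{\Phi(y)}\lambda=\langle\Phi'(y),u'+by\rangle_X-b\,\Phi(y).
\end{gather*}
We substitute these relations in $(S-t)^{-q\theta_q}\Z_S'=\ell'-q\lambda\ell$. The terms $q\lambda\K$ cancel, and we get
\begin{equation}\label{main}
(S-t)^{-q\theta_q}\Z_S'\ge\lambda\G+\lambda\mathcal I_1+\mathcal I_2,
\end{equation}
where
\begin{align*}
\mathcal I_1&=\Big(1+\frac q2\Big)\|u'\|^2-(q+2)(u',y)+(2+b)\Big(\frac q2-b\Big)\|y\|^2,\\
\mathcal I_2&=\langle\Phi'(u'),u'-y\rangle_X-\langle\Phi'(y),u'+by\rangle_X+(q+b)\Phi(y).
\end{align*}

Completing the square and using \eqref{b},
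$$\mathcal I_1=\Big(1+\frac q2\Big)\|u'-y\|^2+(1+b)\Big(\frac q2-1-b\Big)\|y\|^2\ge0 .$$
Since $\Phi$ is convex, $\Phi'$ is monotone. Hence, by (A2) and \eqref{b},
\begin{align*}
\mathcal I_2&=\langle\Phi'(u')-\Phi'(y),u'-y\rangle_X+(q+b)\Phi(y)-(1+b)\langle\Phi'(y),y\rangle_X\\
&\ge\big[q-\rho-b(\rho-1)\big]\Phi(y)\ge0 .
\end{align*}
So \eqref{main} yields
\begin{equation}\label{Zprime}
\Z_S'(t)\ge\theta_q(S-t)^{q\theta_q-1}\G(t)\ge0\qquad\text{a.e. in $(0,S)$.}
\end{equation}

Because $S<T$, the quantities $\K$, $\|u'\|$, $\|w\|$ and $\Phi(w)$ are bounded in $[0,S]$. By \eqref{scale} we then have $|\ell|\le c\,(\lambda^2+\lambda^{\rho-1})$ whenever $\lambda\ge1$. As $q\theta_q>\max\{2,\rho-1\}$, it follows that $\Z_S(t)\to0$ as $t\to S^-$. Together with \eqref{Zprime} this proves \eqref{trap}. Integrating \eqref{Zprime} over $(0,S)$ we get
$$\frac{S^{q\theta_q}}q\essinf_{(0,S)}\G\le-\Z_S(0),$$
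which is \eqref{avg}.

Finally let $T=\infty$. By \eqref{trap} we have $\LL(0,\lambda)\le0$ for all $\lambda>0$. Letting $\lambda\to0^+$ and using \eqref{scale} we obtain $\K(0)\le0$, that is $\E(U_0)\ge d$.
\end{proof}

To apply the lemma we add Levine's condition on the potential energy.
\begin{itemize}
\item[(F1)] There is $p>\max\{2,\rho\}$ such that $\langle J'(u),u\rangle_V\le pJ(u)$ for all $u\in V$.
\end{itemize}
For the model \eqref{model} we have
\begin{equation}\label{AR}
pJ(u)-\langle J'(u),u\rangle_V=\big(\tfrac p2-1\big)\|\nabla u\|_2^2,
\end{equation}
so (F1) holds when $p>\rho$. Note that $\theta_p$ is the exponent $\theta$ in \eqref{theta}.

\begin{theorem}[\bf A bound for the life--span]\label{G1}
Let (A1--2) and (F1) hold, $u_0\in V\cap X$ and $u_1\in H$. Suppose that, for some $\lambda>0$,
\begin{equation}\label{crit}
\E(U_0)<\lambda(u_1,u_0)-\Big(1+\frac1{2\theta}\Big)\lambda^2\|u_0\|^2-\frac{\Phi(\lambda u_0)}\lambda .
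\end{equation}
Then every weak solution of \eqref{abs} in $[0,T)$ has $T\le\theta/\lambda$. If $\E(U_0)<0$, condition \eqref{crit} holds for all small $\lambda>0$.
\end{theorem}

\begin{proof}
Take $\varphi=u_0$, $q=p$ and $d=0$. Then $w=u$, and $\G\ge0$ by (F1). Condition \eqref{crit} says that $\LL(0,\lambda)>0$. If $S=\theta/\lambda$ were smaller than $T$, this would contradict \eqref{trap}. By \eqref{scale} the right--hand side of \eqref{crit} tends to $0$ as $\lambda\to0^+$, which gives the last assertion.
\end{proof}

\section{Global nonexistence for data in the energy space}\label{S5}

Initial data with finite energy need not lie in $X$. This happens in \eqref{P} when $\beta>0$ and $\mu>2$, and in class B) when $m<2$. To handle such data we use the energy with a multiple $q$ strictly between $2$ and $p$. As in \cite[Section 5]{V21}, this leaves a positive share of both the gradient and the source, and we spend it on the error caused by the shift. The abstract form of this property is the following.
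\begin{itemize}
\item[(F2)] $V\cap X$ is dense in $V$, and there are $q>\max\{2,\rho\}$ and $c_0>0$ such that $R(u):=qJ(u)-\langle J'(u),u\rangle_V$ satisfies
$$R(u)\ge0,\qquad\|J'(u)\|_{V'}\le c_0\,[1+R(u)]\qquad\text{for all $u\in V$.}$$
\end{itemize}

\begin{remark}\label{F2model}
The model \eqref{model} satisfies (F2) when $p>\rho$. Indeed, for $\max\{2,\rho\}<q<p$,
$$R(u)=\big(\tfrac q2-1\big)\|\nabla u\|_2^2+\big(1-\tfrac qp\big)\|u\|_p^p,$$
both coefficients are positive, and $\|J'(u)\|_{V'}\le\|\nabla u\|_2+\|u\|_p^{p-1}$.
\end{remark}

\begin{theorem}[\bf Global nonexistence for negative energy]\label{G2}
Let (A1--2) and (F2) hold. If $U_0\in V\times H$ and $\E(U_0)<0$, then \eqref{abs} has no global weak solution.
\end{theorem}

\begin{proof}
Suppose that $u$ is a global weak solution. Choose $\varepsilon\in(0,1]$ so small that $d:=-\varepsilon/q>\E(U_0)$. By (F2) there is $\varphi\in V\cap X$ such that $h=u_0-\varphi$ satisfies $c_0\|h\|_V\le\varepsilon$. Then $w=u-h$, and \eqref{G} gives
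$$\G=R(u)+\varepsilon+\langle J'(u),h\rangle_V\ge R(u)+\varepsilon-\varepsilon\,[1+R(u)]\ge0 .$$
By Lemma~\ref{mono} we get $\E(U_0)\ge d$, against the choice of $d$.
\end{proof}

\begin{remark}[Dynamical boundary conditions]
Let $\Omega$ be bounded and Lipschitz, let $(\Gamma_0,\Gamma_1)$ be a measurable partition of $\partial\Omega$, and let $\alpha,\beta>0$. Up to constants, the problem studied in \cite{GSH1} is
$$
\begin{cases}
u_{tt}-\Delta u-\beta\Delta u_t=|u|^{p-2}u&\text{in $(0,\infty)\times\Omega$,}\\
u=0&\text{on $(0,\infty)\times\Gamma_0$,}\\
u_{tt}+\partial_\nu u+\beta\partial_\nu u_t+\alpha|u_t|^{m-2}u_t=0&\text{on $(0,\infty)\times\Gamma_1$.}
\end{cases}
$$
Take $H=L^2(\Omega)\times L^2(\Gamma_1)$ and $H^1_{\Gamma_0}=\{v\in H^1(\Omega):v_{|\Gamma_0}=0\}$, identifying $v$ with $(v,v_{|\Gamma_1})$. The problem has the form \eqref{abs}, with $J$ as in \eqref{model} and
\begin{gather*}
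V=H^1_{\Gamma_0}\cap L^p(\Omega),\qquad X=\{v\in H^1_{\Gamma_0}:v_{|\Gamma_1}\in L^m(\Gamma_1)\},\\
\Phi(v)=\frac\beta2\|\nabla v\|_2^2+\frac\alpha m\int_{\Gamma_1}|v|^m\,d\sigma .
\end{gather*}
The bounded elements of $V$ lie in $X$ and are dense in $V$, so (F2) follows as in Remark~\ref{F2model} when $p>\max\{2,m\}$. In this range Theorem~\ref{G2} excludes global weak solutions with negative energy for this problem too.
\end{remark}

\section{Blow--up results and proofs of Theorems~\ref{T1}--\ref{T4}}\label{S6}

\subsection{Local theory}
The next result belongs to the classical theory started by Lions and Strauss \cite{LSt}, and we claim no novelty for it. We give the proof because it is usually stated for bounded domains.

\begin{theorem}[\bf Existence and continuation]\label{local}
Let \eqref{par} and \eqref{sub} hold. Then for every $U_0\in\HH$ problem \eqref{P} has a maximal energy solution.
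\end{theorem}

\begin{proof}
Let $A=-\Delta+1$, and equip $H^1_0(\Omega)$ with the associated norm. Let $W=H^1_0(\Omega)\cap X$, which is reflexive. On $\HH$ we consider the monotone operator
$$\mathcal A(u,v)=(-v,\,Au+\Phi'(v)),$$
whose domain consists of those $(u,v)\in H^1_0(\Omega)\times W$ for which $Au+\Phi'(v)\in W'$ belongs to $L^2(\Omega)$.

Given $(f_0,f_1)\in\HH$ and $\varepsilon>0$, the coercive convex functional
$$z\mapsto\tfrac12\|z-f_1\|_2^2+\tfrac12\|f_0+\varepsilon z\|_{H^1}^2+\varepsilon\Phi(z)$$
has a minimum point $v\in W$. Its Euler equation reads $(I+\varepsilon\mathcal A)(f_0+\varepsilon v,v)=(f_0,f_1)$, so $\mathcal A$ is maximal monotone. When $f_0,f_1\in C_c^\infty(\Omega)$, comparison with $z=f_1$ gives $\|v-f_1\|_2^2+\varepsilon^2\|v\|_{H^1}^2=O(\varepsilon)$. Hence the domain of $\mathcal A$ is dense.

By Kato's theorem \cite[Theorem IV.4.1]{Sh}, for $U_0$ in this domain and $g\in C^1([0,T];L^2(\Omega))$ the problem $U'+\mathcal AU=(0,g)$, $U(0)=U_0$, has a unique Lipschitz solution. Let $Y=L^2(\Omega)$ in the first case of \eqref{sub}, and $Y=H^{-1}(\Omega)$ in the second. For two such solutions and $T\le1$, the Young and Gronwall inequalities give
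\begin{multline}\label{diff}
\sup_{[0,T]}\|U-\widetilde U\|_\HH^2+\int_0^T\langle\Phi'(u')-\Phi'(\widetilde u'),u'-\widetilde u'\rangle_X\,dt\\
\le c\big(\|U_0-\widetilde U_0\|_\HH^2+\|g-\widetilde g\|^2_{L^2(0,T;Y)}\big).
\end{multline}
In the second case we used here that the integrand is at least $\beta\|\nabla(u'-\widetilde u')\|_2^2$.

Now let $U_0\in\HH$ and $g\in L^2(0,T;Y)$, and approximate them by data as above. By \eqref{diff} the solutions $U_n$ converge in $C([0,T];\HH)$. Taking $\widetilde U=0$ shows that $\int_0^T\Phi(u_n')\,dt$ is bounded. For $s>1$ one has the elementary inequality
$$(|\xi|^{s-2}\xi-|\eta|^{s-2}\eta)\cdot(\xi-\eta)\ge c\,(|\xi|+|\eta|)^{s-2}|\xi-\eta|^2 .$$
We combine it with \eqref{diff}, and with H\"older's inequality when $s<2$. It follows that $u_n'$ converges in $L^m((0,T)\times\Omega)$ if $\alpha>0$, and that $\nabla u_n'$ converges in $L^\mu((0,T)\times\Omega)$ if $\beta>0$. So the weak formulation, the energy identity and \eqref{diff} pass to the limit.

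By \eqref{sub} the map $u\mapsto u+|u|^{p-2}u$ is Lipschitz continuous from bounded subsets of $H^1_0(\Omega)$ to $Y$. Hence \eqref{diff} and the contraction principle give a solution of \eqref{P} with $U\in C([0,T];\HH)$, where $T>0$ depends only on an upper bound for $\|U_0\|_\HH$. In both cases of \eqref{sub} we have $|u|^{p-1}u_t\in L^1((0,T)\times\Omega)$, so that $\|u\|_p^p$ is absolutely continuous and
\begin{equation}\label{chain}
\frac d{dt}\,\frac1p\|u\|_p^p=\int_\Omega|u|^{p-2}u\,u_t\,dx .
\end{equation}
This gives the energy identity in \eqref{max}. Continuing the solution as long as possible gives the last property in \eqref{max}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{T1}]
The functionals \eqref{model} satisfy (A1--2), and they satisfy (F2) by Remark~\ref{F2model}. So Theorem~\ref{G2} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
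i) The first assertion follows from Theorem~\ref{T1} and \eqref{max}. For the second, fix $e\in\R$ and $\phi\in C_c^\infty(\Omega)$ with $\|\phi\|_2=1$. For large $k>0$ set
$$u_0=k\phi,\qquad u_1=\kappa\phi,\qquad\kappa=\sqrt{2[e-J(k\phi)]}.$$
Then $\E(U_0)=e$ and $\kappa\ge c\,k^{p/2}$. With $\lambda=1/k$, condition \eqref{crit} becomes
$$e<\kappa-1-\frac1{2\theta}-k\,\Phi(\phi).$$
This holds for large $k$ because $p>2$, and then $\Tm<\infty$ by Theorem~\ref{G1}.

ii) Following \cite{GT}, let $F=\frac12\|u_t\|_2^2+\frac12\|\nabla u\|_2^2+\frac1p\|u\|_p^p$. Identity \eqref{chain} holds for every maximal energy solution, for the reason given there. By \eqref{max} and Young's inequality,
$$F'\le-\alpha\|u_t\|_m^m+2\int_\Omega|u|^{p-1}|u_t|\,dx\le-\alpha\|u_t\|_m^m+\alpha\|u_t\|_p^p+c\|u\|_p^p .$$
Since $2<p\le m$ we have $|u_t|^p\le|u_t|^2+|u_t|^m$, so $F'\le cF$. Hence $F$, and with it $\|U\|_\HH$, is bounded on bounded time intervals. By \eqref{max} we get $\Tm=\infty$.
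\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Here $V=X=H^1_0(\Omega)$ and $\rho=\max\{2,m\}<p$. By \eqref{max}, time translates of $u$ are again maximal energy solutions. We write $a(t)=\|\nabla u(t)\|_2$ and $E_0=\E(U_0)$. Then
\begin{equation}\label{well}
\E(U(t))\ge\gamma(a(t)),\qquad\|u_t(t)\|_2^2\le2E_0+\tfrac2pB^pa(t)^p,
\end{equation}
where $\gamma(s)=s^2/2-B^ps^p/p$. Note that $\gamma\ge0$ in $[0,a_0]$ and $\gamma(a_0)=d_0$. Moreover, if ii) fails then $\D\le E_0$, so that
\begin{equation}\label{slow}
\int_0^{\Tm}\|\nabla u_t\|_2^2\,dt\le\frac{E_0}\beta,\qquad|a(t)-a(s)|^2\le\frac{E_0}\beta\,|t-s| .
\end{equation}

i) $\Rightarrow$ ii). If $\Tm<\infty$ and ii) fails, then $\|U\|_\HH$ is bounded by \eqref{well} and \eqref{slow}. This contradicts \eqref{max}.

ii) $\Rightarrow$ iii). If $\E(U(t))<0$ then $\gamma(a(t))<0$, so $a(t)>a_0$.

iii) $\Rightarrow$ i). We may assume that iii) holds at $t=0$. Since $\gamma(a(t))\le E_0<\gamma(a_0)$ and $a$ is continuous, $a(t)>a_0$ for all $t$. Take $\varphi=u_0$, $q=p$ and $d=d_0$. By \eqref{AR},
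$$\G=\big(\tfrac p2-1\big)(a^2-a_0^2)\ge0 .$$
As $E_0<d_0$, Lemma~\ref{mono} excludes $\Tm=\infty$.

i) $\Rightarrow$ iv). This is part of \eqref{max}.

iv) $\Rightarrow$ i). Let $\Tm=\infty$. We have to show that $\|U\|_\HH$ is bounded. By the previous steps $\E(U)\ge0$ at all times, so \eqref{slow} holds. By the Poincar\'e inequality there is then a constant $c_1$ such that each interval of length one in $[0,\infty)$ contains a time $t_0$ with $\|u_t(t_0)\|_2\le c_1$. At such a time, since $m<p$ and $\E(U(t_0))\ge0$,
\begin{equation}\label{mnorm}
\|u(t_0)\|_m^m\le|\Omega|+\|u(t_0)\|_p^p\le|\Omega|+\tfrac p2\big[c_1^2+a(t_0)^2\big].
\end{equation}
We apply \eqref{avg} to $u(t_0+\cdot)$, with $\varphi=u(t_0)$, $q=p$, $d=0$ and $S=\theta/\lambda$, where $\lambda\in(0,1]$. Using \eqref{AR}, \eqref{mnorm} and the Poincar\'e inequality we get
$$\Big(\frac12-\frac1p\Big)\min_{[t_0,t_0+S]}a^2\le E_0+c_2\,(\lambda+\lambda^{m-1})\big[1+a(t_0)^2\big],$$
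where $c_2$ does not depend on $t_0$ or $\lambda$. On the other hand \eqref{slow} gives
$$\min_{[t_0,t_0+S]}a^2\ge\tfrac12a(t_0)^2-SE_0/\beta .$$
Fix $\lambda$ so small that $c_2(\lambda+\lambda^{m-1})\le\frac14\big(\frac12-\frac1p\big)$. The last two estimates then bound $a(t_0)$ independently of $t_0$. By \eqref{slow} the function $a$ is bounded in $[0,\infty)$, and by \eqref{well} so is $\|U\|_\HH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We apply Lemma~\ref{mono} with $\varphi=u_0$, $q=p$ and $d=0$. By \eqref{thetaq} and \eqref{scale}, the quantity $\Z_S(0)=S^{p\theta}\LL(0,\theta/S)$ is bounded for $S\in(0,T)$.

Fix $t\in[0,T)$ and let $\tau=T-t$. Using \eqref{trap} with $S=t+\tau/s$, where $s\in[2,3]$, we obtain
\begin{equation}\label{poly}
|\LL(t,s\theta/\tau)|\le c\,\tau^{-p\theta}\qquad\text{for all $s\in[2,3]$.}
\end{equation}
By \eqref{L} and \eqref{model}, with $u$ and $u'$ evaluated at $t$,
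\begin{multline*}
\LL(t,s\theta/\tau)=\K(t)+\frac\theta\tau(u',u)\,s-\Big(1+\frac1{2\theta}\Big)\frac{\theta^2}{\tau^2}\|u\|_2^2\,s^2\\
-\frac\alpha m\Big(\frac\theta\tau\Big)^{m-1}\|u\|_m^m\,s^{m-1}-\frac\beta\mu\Big(\frac\theta\tau\Big)^{\mu-1}\|\nabla u\|_\mu^\mu\,s^{\mu-1}.
\end{multline*}
Distinct powers of $s$ are linearly independent on $[2,3]$, and all norms on their finite dimensional span are equivalent. So, after equal powers are collected, \eqref{poly} bounds each coefficient by $c\,\tau^{-p\theta}$. Since $m,\mu>1$, the constant coefficient is $\K(t)=\D(t)-\E(U_0)$. All contributions to the coefficient of $s^2$ have the same sign. As $\tau\le T$, we conclude that
\begin{equation}\label{Drate}
\D(t)+\tau^{-2}\|u(t)\|_2^2\le c\,\tau^{-p\theta}.
\end{equation}

Let $\alpha>0$. We cover $[0,t]$ by the intervals $I_k=[0,t]\cap[T-2^{k+1}\tau,\,T-2^k\tau]$, $k\ge0$. By \eqref{Drate} we have $\int_{I_k}\|u_t\|_m^m\,ds\le c\,(2^k\tau)^{-p\theta}$. Since $p\theta>m-1$, H\"older's inequality gives
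$$\|u(t)\|_m\le\|u_0\|_m+c\sum_{k\ge0}(2^k\tau)^{(m-1-p\theta)/m}\le c\,\tau^{(m-1-p\theta)/m}.$$
When $\beta>0$ the same argument applies to $\|\nabla u(t)\|_\mu$. This proves \eqref{rate}.

Assume now the additional hypotheses. Then $\theta=(\mu-1)/(p-\mu)$, that is $\mu-1-p\theta=-\mu\theta$, so \eqref{rate} contains the upper bound in \eqref{exact}.

For the lower bound let $\eta(t)=\|\nabla u(t)\|_\mu$, which is continuous by Lemma~\ref{virial}. By \eqref{energy} and the embedding $W^{1,\mu}_0(\Omega)\hookrightarrow L^p(\Omega)$,
\begin{equation}\label{low}
\tfrac12\|u_t(t)\|_2^2+\tfrac12\|\nabla u(t)\|_2^2+\D(t)\le c\,[1+\eta(t)^p].
\end{equation}
This holds for a.a. $t$, and hence for all $t$ by weak lower semicontinuity. Since $\|U\|_\HH$ is unbounded, so is $\eta$.

Fix $t$ and put $M=\max\{1,\eta(t)\}$. There is $t'\in(t,T)$ with $\eta(t')=2M$. By H\"older's inequality and \eqref{low},
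$$M^\mu\le\Big(\int_t^{t'}\|\nabla u_t\|_\mu\,ds\Big)^\mu\le\beta^{-1}(T-t)^{\mu-1}\D(t')\le c\,(T-t)^{\mu-1}M^p .$$
Therefore $M\ge c^{-1}(T-t)^{-(\mu-1)/(p-\mu)}$. For $t$ close to $T$ the right--hand side exceeds $1$, so $M=\eta(t)$ and \eqref{exact} follows.
\end{proof}

\end{document}
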